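\documentclass[11pt]{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corolletter}[thmletter]{Corollary}

\newcommand{\p}[1]{\par\medskip\noindent{\bfseries #1.}}
\newcommand{\emo}{\operatorname{End}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\inn}{\operatorname{Inn}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Z}{\mathbb{Z}}

\title[Computing fixed points in $F_2$]{An elementary computation of fixed points of endomorphisms for the free group of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

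\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ciobanu and Logan that the fixed subgroup, and hence the stable image, of an endomorphism of the free group $F_2$ can be computed. The proof uses neither train tracks nor hyperbolic groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\psi$ be an endomorphism of a free group $F$ of finite rank. The elements which $\psi$ does not move form its \emph{fixed subgroup}
\[
\fix(\psi):=\{x\in F\mid \psi(x)=x\}.
\]
When $\psi$ is an automorphism this subgroup is finitely generated, by a theorem of Gersten \cite{Ger}, and its rank is at most that of $F$, by a theorem of Bestvina and Handel \cite{BH}. Imrich and Turner obtained the same bound for every endomorphism \cite{IT}. The corresponding algorithmic problem goes back to Stallings \cite{Sta87}.

\begin{question}[Stallings]
\label{qn:Stallings}
Can the rank of $\fix(\psi)$ be computed from $\psi$?
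\end{question}

For automorphisms, a basis of $\fix(\psi)$ was computed by Bogopolski in rank two \cite{Bog}, and by Bogopolski and Maslakova in every rank \cite{BM} (see also \cite{FH}). Ciobanu and Logan then dealt with all endomorphisms of the free group $F_2$ of rank two \cite{CL}. The purpose of this paper is to give a simple proof of their theorem.

\begin{thmletter}[Ciobanu--Logan]
\label{thm:main}
There is an algorithm which, given any $\psi\in\emo(F_2)$, computes a basis of $\fix(\psi)$.
\end{thmletter}

\p{Stable images}
The \emph{stable image} of $\psi$ is $\psi^{\infty}(F):=\bigcap_{k\geq1}\psi^k(F)$. As in \cite{CL}, Theorem \ref{thm:main} has the following consequence, which answers a question of Ventura in rank two.

\begin{corolletter}[Ciobanu--Logan]
\label{cor:stable}
There is an algorithm which, given any $\psi\in\emo(F_2)$, computes a basis of $\psi^{\infty}(F_2)$.
\end{corolletter}

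\p{Earlier proofs}
The central case of Theorem \ref{thm:main} is that of a non-surjective monomorphism, where $\fix(\psi)$ is trivial or is generated by a primitive element $x$. Ciobanu and Logan first determine all the conjugacy classes that $\psi$ preserves. This requires a classification of such classes and a test for hyperbolicity of the mapping torus of $\psi$. They then look for $x$ inside each class, by solving a twisted conjugacy equation through a long analysis of cancellation.

Mutanguha later answered Question \ref{qn:Stallings} in every rank \cite{Mut}. He computes the stable image from an ``automorphic expansion'' representing $\psi$, building on his theory of relative immersions \cite{Mut21}; see \cite[Section 3]{Log} for a summary. Both proofs quote the automorphism case from \cite{BM}, which rests on relative train tracks.

\p{The present proof}
We keep the plan of \cite{CL}, which is to find first the conjugacy class of $x$ and then a conjugator, but we carry out each step differently.

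For the first step we use the fact that $x$ is fixed, and not just fixed up to conjugacy. The lowest order term of $g^{-1}\psi(g)$ in the Magnus expansion is additive in $g$. This gives a non-trivial linear equation for the two exponent sums of $x$, which determines $x^{\pm1}$ up to conjugacy. The additive map is the familiar Johnson homomorphism \cite{And, Joh, Kaw}.

For the second step we show that a non-surjective monomorphism of $F(a,b)$ which fixes $a$ at least doubles, in a suitable basis, either the number of $b$-letters of every word or the number of $b$-syllables of every word. One may view this as an explicit instance of the relative expansion in \cite{Mut21}. It forces the shortest conjugator to be an embedded path in a finite graph that we can construct.

\p{The role of rank two}
One linear equation determines a line only in dimension two, and only in $F_2$ does that line determine a primitive element up to conjugacy and inversion. Our argument therefore does not recover Mutanguha's theorem in higher rank.

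\p{Outline of the paper}
Section \ref{sec:stable} derives Corollary \ref{cor:stable}. Section \ref{sec:prelim} recalls the classical facts we need and reduces the central case to a search for one primitive element. The two steps above occupy Sections \ref{sec:class} and \ref{sec:conjugator}. A reader who is content to quote the automorphism case, as the earlier proofs do, can stop there. Section \ref{sec:aut} proves that case directly, so that no earlier algorithm for fixed subgroups is used.

\section{From fixed subgroups to stable images}
\label{sec:stable}

The following deduction is that of \cite[Section 2]{CL}. It uses Theorem \ref{thm:main} and Lemma \ref{lem:primitive} below.

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Surjectivity is decidable, and a surjective map has stable image $F_2$. If $\psi$ is not surjective we claim that $\psi^\infty(F_2)=\fix(\psi^2)$, so that Theorem \ref{thm:main} applies. Clearly $\fix(\psi^2)\leq\psi^\infty(F_2)$.

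If $\psi$ is injective then it restricts to an automorphism of $\psi^\infty(F_2)$. This group is cyclic by Lemma \ref{lem:primitive}, so $\psi^2$ fixes it pointwise. If $\psi$ is not injective then $\psi(F_2)$ is a cyclic group $\langle u\rangle$, and $\psi(u)=u^d$ for some $d$. The stable image is trivial unless $d=\pm1$, in which case it is $\langle u\rangle$ and $\psi^2(u)=u$.
\end{proof}

\section{Preliminaries}
\label{sec:prelim}

From now on $F=F(a,b)$, and an endomorphism is given by the images of $a$ and $b$. We identify elements with reduced words. For $g\in F$ we write $|g|$ for its length, $\bar g\in\Z^2$ for its pair of exponent sums, and $\gamma_g$ for the map $h\mapsto ghg^{-1}$. Maps are composed from right to left. An element is \emph{primitive} if it belongs to a basis of $F$. We count the trivial group as cyclic.

\p{Classical facts}
We use three standard results.

\begin{itemize}[leftmargin=2.5em]
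\item[(N)] (Nielsen; see \cite[Section 3.5]{MKS}.) The natural map $\aut(F)\to\operatorname{GL}_2(\Z)$ is onto, with kernel $\inn(F)$. Hence each pair of coprime integers equals $\bar y$ for a primitive element $y$, which is unique up to conjugacy. Euclid's algorithm produces a basis containing such a $y$.

\item[(M)] (Magnus; see \cite[Section 5.5]{MKS}.) The assignment $a\mapsto 1+X$, $b\mapsto 1+Y$ defines an embedding $\mu$ of $F$ into the group of units of the ring of integral power series in non-commuting variables $X,Y$.

\item[(S)] (Stallings \cite{Sta83}; see also \cite{KM}.) From generators $h_1,\dots,h_r$ of a non-trivial subgroup $H\leq F$ one can compute a based labelled graph $\Gamma(H)$, with at most $\sum|h_i|$ vertices, whose reduced loops at the base vertex spell exactly the elements of $H$. Every edge lies on such a loop, so a proper connected subgraph containing the base vertex carries a proper free factor of $H$. Using these graphs one can decide whether $H=F$, and compute bases of finitely generated subgroups and of their intersections.
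\end{itemize}

\p{Three cases}
If $\psi(a)$ and $\psi(b)$ commute then $\psi(F)$ is cyclic, and otherwise $\psi$ is injective. Following \cite{CL}, we can therefore decide which of these holds, and treat each separately:
\begin{enumerate}[label=(\roman*)]
\item\label{case:cyclic} $\psi(F)$ is cyclic;
\item\label{case:mono} $\psi$ is a non-surjective monomorphism;
\item\label{case:aut} $\psi$ is an automorphism.
\end{enumerate}
As $\fix(\psi)\leq\psi(F)$, the next observation settles Case \ref{case:cyclic}.

\begin{lemma}
\label{lem:cyclic}
Suppose that $\fix(\psi)\leq\langle u\rangle$. Then $\fix(\psi)=\langle u\rangle$ if $\psi(u)=u$, and $\fix(\psi)$ is trivial otherwise.
\end{lemma}

\begin{proof}
Roots in $F$ are unique, so $\psi(u)^k=u^k$ with $k\neq0$ implies $\psi(u)=u$.
\end{proof}

Our starting point for Case \ref{case:mono} is a special case of a theorem of Turner \cite{Tur}. We include a proof, which is Takahasi's argument \cite{Tak} in the language of graphs.

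\begin{lemma}
\label{lem:primitive}
Let $\psi$ be a non-surjective monomorphism of $F$. Then $\psi^\infty(F)$ is cyclic, and $\fix(\psi)$ is trivial or is generated by a primitive element.
\end{lemma}

\begin{proof}
The subgroups $H_k:=\psi^k(F)$ have rank two and decrease strictly. The graphs $\Gamma(H_k)$ are therefore distinct, and so their sizes are unbounded. Given $u,v\in\psi^\infty(F)$, choose $k$ such that $\Gamma(H_k)$ has more than $|u|+|v|$ edges. The loops $u$ and $v$ together miss an edge, so they lie in a proper free factor of $H_k$, which is cyclic. Thus $\psi^\infty(F)$ is abelian, hence cyclic, and so is its subgroup $\fix(\psi)$.

Suppose that $\fix(\psi)=\langle x\rangle$ with $x\neq1$. As above, $x$ lies in a proper free factor of some $H_k$. The isomorphism $\psi^k\colon F\to H_k$ sends $x$ to $x$, so $x$ lies in a proper free factor $\langle y\rangle$ of $F$. By Lemma \ref{lem:cyclic}, $\fix(\psi)=\langle y\rangle$.
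\end{proof}

\section{The conjugacy class of a fixed point}
\label{sec:class}

In this section we show that, up to inversion, only one conjugacy class needs to be searched. Abelianisation gives this whenever $\psi$ acts non-trivially on $\Z^2$ (compare \cite[Section 4]{CL}); that is the case $n=1$ of the proof below.

\begin{lemma}
\label{lem:class}
Given an endomorphism $\psi\neq\operatorname{id}$ of $F$, one can compute a basis $(y,z)$ of $F$ such that every primitive element of $\fix(\psi)$ is conjugate to $y^{\pm1}$.
\end{lemma}

\begin{proof}
Put $\delta(g):=g^{-1}\psi(g)$. At least one of $\delta(a)$ and $\delta(b)$ is non-trivial. By (M), we can compute the least degree $n\geq1$ in which $\mu(\delta(a))-1$ or $\mu(\delta(b))-1$ has a non-zero term. Let $D$ be the set of those $g\in F$ for which
\[
\mu(g)=1+\tau(g)+(\text{terms of degree}>n),
\]
where $\tau(g)$ is homogeneous of degree $n$, possibly zero. Multiplying such series shows that $D$ is a normal subgroup of $F$, and that $\tau$ is additive on $D$ and invariant under conjugation by $F$. Since $\psi$ fixes $a$ and $b$ modulo $D$, we have $\delta(F)\subseteq D$. The identity $\delta(gh)=h^{-1}\delta(g)h\cdot\delta(h)$ now gives
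\[
\tau\delta(gh)=\tau\delta(g)+\tau\delta(h)\qquad\text{for all }g,h\in F.
\]

Choose a monomial whose coefficients $r$ in $\tau\delta(a)$ and $s$ in $\tau\delta(b)$ are not both zero. If $x\in\fix(\psi)$ and $\bar x=(p,q)$, then $\tau\delta(x)=0$, and so $rp+sq=0$. If $x$ is also primitive then $p$ and $q$ are coprime, whence $\bar x=\pm(s,-r)/\gcd(r,s)$. The result follows from (N).
\end{proof}

\section{From the conjugacy class to the fixed point}
\label{sec:conjugator}

In this section we decide whether a non-surjective monomorphism fixes a conjugate of $a$. We take from \cite[Section 7]{CL} the passage to a map $\varphi$ fixing $a$, and Equation \eqref{eq:twisted}. Counts of letters and syllables, and substitutions $b\mapsto ba^{-s}$, appear there too. What shortens the argument is that a change of basis yields the single inequality \eqref{eq:double}, valid for all words.

A \emph{$b$-letter} of a word is an occurrence of $b$ or $b^{-1}$, and a \emph{$b$-syllable} is a maximal subword $b^n$ with $n\neq0$. Let $\ell_1(g)$ be the number of $b$-letters of $g$, and $\ell_2(g)$ the number of $b$-syllables. Either function $\ell$ satisfies
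\[
\ell(gh)\leq\ell(g)+\ell(h),\qquad \ell(g^{-1})=\ell(g)\leq|g|,\qquad \ell(g)=0\iff g\in\langle a\rangle,
\]
and does not increase on passing to a subword.

\begin{lemma}
\label{lem:double}
Let $\varphi$ be a non-surjective monomorphism of $F$ with $\varphi(a)=a$. After the basis element $b$ is replaced by $ba^{-s}$, for a computable integer $s$, one of the functions $\ell\in\{\ell_1,\ell_2\}$ satisfies
\begin{equation}
\label{eq:double}
\ell(\varphi(g))\geq2\ell(g)\qquad\text{for all }g\in F.
\end{equation}
\end{lemma}

\begin{proof}
By injectivity $\varphi(b)\notin\langle a\rangle$, so $\varphi(b)=a^iwa^j$, where $w$ begins and ends with $b$-letters. As $\varphi$ is not surjective, $w\neq b^{\pm1}$, and so $\ell_1(w)\geq2$.

\emph{Suppose that the first and last letters of $w$ are equal.} Take $s=0$. Consider two consecutive $b$-letters of $g$, forming a subword $b^{\epsilon}a^mb^{\eta}$. In the image of $g$ they give rise to $w^{\epsilon}a^{m'}w^{\eta}$ for some $m'$. If $\eta=-\epsilon$ then $m'=m\neq0$. If $\eta=\epsilon$ then the letters on the two sides of $a^{m'}$ are equal. So no $b$-letters cancel, and $\ell_1(\varphi(g))=\ell_1(w)\ell_1(g)\geq2\ell_1(g)$.

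\emph{Suppose that the first and last letters of $w$ are mutually inverse.} Take $s=i+j$ and $t=ba^{-s}$, so that $\varphi(t)=a^iwa^{-i}$. Substitute $b=ta^s$ in $w$. This does not alter the power of $a$ between consecutive $b$-letters of opposite sign, so no $t$-letters cancel. Hence the reduced form of $w$ over $a,t$ is either $t\cdots t^{-1}$ or $a^{-s}t^{-1}\cdots ta^{s}$. Renaming $t$ as $b$, and redefining $i$ and $w$, we obtain
\[
\varphi(b)=a^iwa^{-i},\qquad w=b^{\epsilon}\cdots b^{-\epsilon},\qquad\epsilon=\pm1.
\]
For every $n\neq0$ the reduced form of $w^n$ also begins with $b^\epsilon$ and ends with $b^{-\epsilon}$, so it has at least two $b$-syllables. If $g=a^{m_0}b^{n_1}a^{m_1}\cdots b^{n_r}a^{m_r}$ with $r=\ell_2(g)\geq1$, then
\[
\varphi(g)=a^{m_0+i}\,w^{n_1}a^{m_1}\cdots w^{n_r}a^{m_r-i}.
\]
The exponents $m_1,\dots,m_{r-1}$ are non-zero, so $\ell_2(\varphi(g))\geq2r$.
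\end{proof}

We now bound the conjugator.

\begin{lemma}
\label{lem:bound}
Let $\psi=\gamma_P\varphi$, where $P\in F$, and where $\varphi\in\emo(F)$ fixes $a$ and satisfies \eqref{eq:double}. Let $m\geq1$ satisfy $2^m>2|P|$. If $x\in\fix(\psi)$ is conjugate to $a$, then $x=gag^{-1}$ for some $g$ with
\[
|g|<|\psi^m(a)|+|\psi^m(b)|.
\]
\end{lemma}

\begin{proof}
Write $x=gag^{-1}$, with $g$ shortest in the coset $g\langle a\rangle$. The equation $\psi(x)=x$ says that $g^{-1}P\varphi(g)$ commutes with $a$, so
\begin{equation}
\label{eq:twisted}
P\varphi(g)=ga^k
\end{equation}
for some $k\in\Z$. Hence $2\ell(g)\leq\ell(\varphi(g))\leq\ell(P)+\ell(g)$, and therefore $\ell(g)\leq|P|$. Equation \eqref{eq:twisted} also shows that $\psi(gKg^{-1})=g\varphi(K)g^{-1}$ for each subgroup $K$ containing $a$. Starting from $K=F$ and iterating, we get
\[
H:=\psi^m(F)=g\,\varphi^m(F)\,g^{-1}.
\]

The word $gag^{-1}$ is reduced and belongs to $H$, so $g$ labels a path from the base vertex of $\Gamma(H)$. By (S), it is enough to show that this path visits no vertex twice. If it does, then $g$ is a concatenation $g_1g_2g_3$ with $g_2\neq1$ and $g_1g_2g_1^{-1}\in H$. Thus
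\[
h:=g^{-1}(g_1g_2g_1^{-1})g=g_3^{-1}g_2g_3
\]
lies in $\varphi^m(F)$, and $\ell(h)\leq\ell(g_3)+\ell(g_2g_3)\leq2\ell(g)<2^m$. By \eqref{eq:double}, every element of $\varphi^m(F)$ outside $\langle a\rangle$ has $\ell\geq2^m$. So $h\in\langle a\rangle$, and $gh^{-1}=g_1g_3$ is an element of $g\langle a\rangle$ shorter than $g$, a contradiction.
\end{proof}

Combining the lemmas resolves Case \ref{case:mono}.

\begin{proposition}
\label{prop:mono}
Given a non-surjective monomorphism $\psi$ of $F$, one can compute a basis of $\fix(\psi)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:primitive} and \ref{lem:class}, after a computable change of basis $\fix(\psi)$ is trivial or is generated by a conjugate of $a$. If $\psi(a)$ is not conjugate to $a$ then $\fix(\psi)$ is trivial. Otherwise write $\psi(a)=PaP^{-1}$, put $\varphi:=\gamma_P^{-1}\psi$, and change $b$ as in Lemma \ref{lem:double}. Test whether $gag^{-1}$ is fixed, for each of the finitely many words $g$ allowed by Lemma \ref{lem:bound}. If one of these elements is fixed then it generates $\fix(\psi)$, because it is not a proper power. If none is fixed then $\fix(\psi)$ is trivial.
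\end{proof}

\section{Fixed points of automorphisms}
\label{sec:aut}

Case \ref{case:aut} is Bogopolski's theorem \cite{Bog}. In this section we give a direct proof, based on the usual division of $\operatorname{GL}_2(\Z)$ into elliptic, hyperbolic and parabolic elements. We need four more classical facts.

\begin{itemize}[leftmargin=2.5em]
\item[(V)] (Karrass--Pietrowski--Solitar \cite{KPS}.) A finitely generated virtually free group acts on a tree without inversions, with finite stabilisers and finite quotient.
\item[(K)] (Kurosh; see \cite[Section I.5]{Ser}.) If $K$ is a free factor of a group $G$ and $H\leq G$, then $H\cap K$ is a free factor of $H$.
\item[(C)] (Nielsen; see \cite[Section 3.5]{MKS}.) Every automorphism of $F$ sends $c:=aba^{-1}b^{-1}$ to a conjugate of $c^{\pm1}$.
\item[(T)] (See \cite[Section I.6]{Ser}.) Let $\Theta$ be an automorphism of a tree without inversions, and let $v$ be a vertex. Either the midpoint of $[v,\Theta v]$ is a vertex fixed by $\Theta$, or $\Theta$ acts as a non-trivial translation on a unique line, its \emph{axis}, which contains this midpoint.
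\end{itemize}

The first lemma is the standard realisation argument (compare \cite{Cul}).

\begin{lemma}
\label{lem:finite}
Given an automorphism $\alpha$ of finite order of a finitely generated free group $G$, one can compute a basis of $\fix(\alpha)$.
\end{lemma}

\begin{proof}
Apply (V) to $G\rtimes\langle\alpha\rangle$. Then $G$ acts freely and $\alpha$ fixes a vertex. The quotient by $G$ is a finite based graph $\Delta$, with an isomorphism $\pi_1(\Delta)\cong G$ under which $\alpha$ is induced by a based graph automorphism $f$. Such data can be found by enumeration. A reduced loop represents a fixed element exactly when $f$ fixes each of its oriented edges. So $\fix(\alpha)$ is the fundamental group, at the base vertex, of the subgraph fixed pointwise by $f$.
\end{proof}

\begin{lemma}
\label{lem:hyperbolic}
Given $\theta\in\aut(F)$ whose matrix $M\in\operatorname{GL}_2(\Z)$ has eigenvalues $\lambda>1$ and $\lambda^{-1}$, one can compute a basis of $\fix(\theta)$.
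\end{lemma}

\begin{proof}
View words as paths from the origin in the square grid with vertex set $\Z^2$. The fundamental group of the grid is the commutator subgroup $F'$. Let $x\in\fix(\theta)$. Then $M\bar x=\bar x$, so $x$ is a loop; let $\Pi$ be its set of vertices. Let $L$ be the greatest length of the words $\theta^{\pm1}(a)$ and $\theta^{\pm1}(b)$. We recover $x$ by applying $\theta$ to each of its letters and reducing, so every point of $\Pi$ is within distance $L$ of $M\Pi$. The same holds for $M^{-1}\Pi$. There are independent linear forms $f_+,f_-$ on $\mathbb{R}^2$ of norm one with $f_\pm\circ M^{\pm1}=\lambda^{-1}f_\pm$, and they satisfy
\[
\max_\Pi|f_\pm|\leq\lambda^{-1}\max_\Pi|f_\pm|+L.
\]
We can therefore compute a finite square portion of the grid containing every fixed loop. Its fundamental group $B_0$ is a finitely generated free factor of $F'$ containing $\fix(\theta)$.

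Compute $B_{k+1}:=B_k\cap\theta(B_k)$ for $k=0,1,\dots$. By (K) and induction, $B_{k+1}$ is a free factor of $B_k$, of $\theta(B_k)$ and of $F'$. So we reach an index $k$ with $\rk(B_{k+1})=\rk(B_k)$, and then $B:=B_k$ satisfies $\fix(\theta)\leq B=\theta(B)$. By Lemma \ref{lem:cyclic} it suffices to show that $B$ is cyclic.

As $B$ is a free factor, its abelianisation embeds in the first homology of the grid. This homology has a basis consisting of the unit squares $c_z$, $z\in\Z^2$, where $c_{\bar g}$ is the class of $gcg^{-1}$. By (C) we have $\theta(c)=uc^{\pm1}u^{-1}$ for some $u$, so $\theta$ sends $c_z$ to $\pm c_{Mz+\bar u}$. The set of those $z$ for which $c_z$ occurs in the class of an element of $B$ is thus finite and invariant under $z\mapsto Mz+\bar u$. This bijection has at most one periodic point, since $\det(M^n-I)\neq0$ for all $n\geq1$. Hence $\rk(B)\leq1$.
\end{proof}

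\begin{lemma}
\label{lem:unipotent}
Given $\theta\in\aut(F)$ whose matrix is unipotent, one can compute a basis of $\fix(\theta)$.
\end{lemma}

\begin{proof}
By (N), after a computable change of basis we have $\theta=\gamma_P\varphi$, where $\varphi(a)=a$ and $\varphi(b)=ba^n$. If $n=0$ then $\fix(\theta)$ is the centraliser of $P$, which is computable. So assume that $n\neq0$.

Suppose first that $P=a^i$, so $\theta(b)=a^iba^{n-i}$. Applying $\theta$ to a word then alters only its powers of $a$. The exponent between consecutive $b$-letters changes by $\pm n$ if they have the same sign, and is unchanged otherwise. The exponent before the first $b$-letter changes by $i$ or $i-n$, and the exponent after the last changes by $n-i$ or $-i$, according as the letter concerned is $b$ or $b^{-1}$. Hence
\begin{equation}
\label{eq:twist}
\fix(\gamma_{a^i}\varphi)=
\begin{cases}
\langle a,\,bab^{-1}\rangle&\text{if }i=0,\\
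\langle a,\,b^{-1}ab\rangle&\text{if }i=n,\\
\langle a\rangle&\text{otherwise.}
\end{cases}
\end{equation}
Taking $i=0$ and replacing $n$ by $qn$ shows that $\fix(\varphi^q)=\fix(\varphi)$ for all $q\geq1$.

For general $P$, collapse the $a$-edges of the Cayley tree of $F$. The resulting tree has one oriented edge $e_g$ from $g\langle a\rangle$ to $gb\langle a\rangle$ for each $g\in F$. The rule $e_g\mapsto e_{P\varphi(g)}$ defines an automorphism $\Theta$ of this oriented tree, which commutes with the action of $\fix(\theta)$. We may replace $\theta$ by $\gamma_g^{-1}\theta\gamma_g$ for any $g\in F$: this conjugates $\fix(\theta)$, and replaces $P$ by $g^{-1}P\varphi(g)$ and $\Theta$ by $g^{-1}\Theta g$. By (T) we can compute a fixed vertex of $\Theta$ or an edge of its axis. So we may assume either that $\Theta$ fixes the vertex $\langle a\rangle$, or that $e_1$ lies on the axis. In the former case $P\in\langle a\rangle$ and \eqref{eq:twist} applies.

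In the latter case $P\neq1$. Let $1\neq x\in\fix(\theta)$. As $x$ commutes with $\Theta$ and fixes no edge, it translates the axis non-trivially. So $x^p\Theta^q$ fixes the axis pointwise, for some $p\in\Z$ and $q\geq1$. This map has the form $e_g\mapsto e_{Q\varphi^q(g)}$ for some $Q\in F$. It fixes $e_1$ and $e_x$, so $Q=1$ and $\varphi^q(x)=x$. Therefore $\varphi(x)=x$, and $x=\theta(x)=PxP^{-1}$. Thus $\fix(\theta)$ lies in the centraliser of $P$, a computable cyclic group, and Lemma \ref{lem:cyclic} applies.
\end{proof}

We finish by assembling the three cases.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Decide which of Cases \ref{case:cyclic}--\ref{case:aut} holds. In Case \ref{case:cyclic}, compute a generator of $\psi(F)$ and apply Lemma \ref{lem:cyclic}. In Case \ref{case:mono}, apply Proposition \ref{prop:mono}.

In Case \ref{case:aut}, put $\theta:=\psi^{12}$. The eigenvalues of a matrix in $\operatorname{GL}_2(\Z)$ are either twelfth roots of unity, or real numbers other than $\pm1$ whose product is $\pm1$. So Lemma \ref{lem:unipotent} or Lemma \ref{lem:hyperbolic} gives a finite basis of $G:=\fix(\theta)$. Now $\fix(\psi)\leq G$, and $\psi$ restricts to an automorphism of $G$ of order dividing $12$. Lemma \ref{lem:finite}, applied to this restriction, gives a basis of $\fix(\psi)$.
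\end{proof}

\end{document}
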